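\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{thm}

\newcommand{\fkm}{\mathfrak{m}}
\newcommand{\fkn}{\mathfrak{n}}
\newcommand{\fkq}{\mathfrak{q}}
\newcommand{\fkd}{\mathfrak{d}}
\newcommand{\fkM}{\mathfrak{M}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Hom}{Hom}

\title{Dao numbers of reductions of the maximal ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Q$ be a minimal reduction of the maximal ideal of a Cohen-Macaulay local ring of dimension $d\ge2$. Miranda-Neto and Queiroz conjectured that the Dao number of $Q$ equals the reduction number. We disprove this in every dimension, and we determine all pairs of values that the two numbers can take. The conjecture fails even for normal isolated singularities of embedding dimension $d+2$. For two-dimensional rings containing a field, we replace it by an inequality involving the Hilbert coefficients.
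\end{abstract}

\maketitle

\section{Introduction}

This paper compares two measures of how long the powers of a maximal ideal take to become regular in behavior. One is the reduction number, and the other is defined by colon ideals.

Let $(A,\fkm)$ be a Cohen-Macaulay local ring of dimension $d>0$ with infinite residue field, and let $G=\bigoplus_{n\ge0}\fkm^n/\fkm^{n+1}$. An ideal $I$ is {\it weakly $\fkm$-full} if $I\fkm:\fkm=I$. Dao \cite{D} showed that $I\fkm^n$ has this property for all $n\gg0$, and asked for good bounds on the integer
\[
\fkd(I)=\min\{t\ge0\mid I\fkm^{n+1}:\fkm=I\fkm^n\text{ for all }n\ge t\}.
\]
We call it the {\it Dao number} of $I$. It is the third of the three Dao numbers of \cite{MQ,MQT}, and it coincides with the first one, which is defined by $\fkm$-fullness.

For a minimal reduction $Q$ of $\fkm$, let $r_Q=\min\{n\ge0\mid\fkm^{n+1}=Q\fkm^n\}$ be the {\it reduction number}. Miranda-Neto and Queiroz proved that $\fkd(Q)\ge r_Q$, with equality if $d=1$, and proposed the following.

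\begin{conj}[{\cite[Conjecture 3.8]{MQ}}]
If $d\ge2$, then $\fkd(Q)=r_Q$ for every minimal reduction $Q$ of $\fkm$.
\end{conj}

Equivalently, $\fkm^n$ should be Ratliff-Rush closed for all $n>r_Q$. The equality is known, for instance, in the following cases.
\begin{itemize}
\item \cite[Remark 3.4]{MQT} $\depth G>0$. This includes all hypersurfaces.
\item \cite{S} $r_Q\le2$, because $G$ is then Cohen-Macaulay.
\item \cite[Proposition 3.5]{MQT} $\fkm^n$ is Ratliff-Rush closed for all $n\ge4$.
\end{itemize}
Miranda-Neto, Queiroz, and Trajano \cite[Section 3.1]{MQT} recently found that the analogous statement for arbitrary $\fkm$-primary ideals is false. They record the conjecture itself as open.

We show that the conjecture is false, and we find the exact relation between the two numbers. For each $d\ge2$, a pair $(r,n)$ of non-negative integers occurs as $(r_Q,\fkd(Q))$ if and only if
\[
n=r\qquad\text{or}\qquad 3\le r<n.
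\]
Every such pair occurs in a Gorenstein ring, for all minimal reductions at once (Theorem \ref{main}). Thus no function of $d$ and $r_Q$ bounds $\fkd(Q)$. For $d=2$ and rings containing a field, we prove that the Hilbert coefficients do bound the difference $\fkd(Q)-r_Q$, and our bound is optimal when $r_Q=3$ (Theorem \ref{bound}). Finally, we obtain normal isolated singularities of embedding dimension $d+2$ in which $\fkd(Q)$ grows at least quadratically in $r_Q$. They are complete intersections when $d\ge3$ (Theorem \ref{isolated}).

Our basic construction generalizes an example of Wang \cite[Example 3.10]{CPR}, in which $\fkm^2$ is not Ratliff-Rush closed. Kumashiro \cite[Theorem 4.1]{K2} used closely related rings to realize given modules as Sally modules of non-maximal ideals. Varying an Artinian algebra inside a socle is an idea of Iarrobino \cite{I}. Our complete intersections are built from a variant of Caviglia's three-generated ideal of large regularity \cite{C}.

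Section \ref{pre} collects tests for the two numbers, the facts we need on Sally modules, and a Bertini-type lemma. All results announced above are proved in Section \ref{mr}, which ends with a counterexample small enough to check by hand.

\section{Preliminary}\label{pre}

\subsection{Ratliff-Rush closure}\label{sub1}

We keep the notation of the introduction. Recall from \cite{RR} that $\wt{\fkm^n}=\bigcup_{i\ge0}(\fkm^{n+i}:\fkm^i)$ equals $\fkm^n$ for all $n\gg0$. Put
\[
s(\fkm)=\min\{t\ge1\mid\wt{\fkm^n}=\fkm^n\text{ for all }n\ge t\}.
\]

\begin{prop}{\rm(\cite[Theorem 3.4]{MQ}, \cite[Proposition 2.8]{MQT})}\label{formula}
For every minimal reduction $Q$ of $\fkm$, we have $\fkd(Q)=\max\{r_Q,\ s(\fkm)-1\}$.
\end{prop}

\begin{lem}\label{test}
Let $Q$ be any minimal reduction of $\fkm$.
\begin{enumerate}[{\rm(1)}]
\item Suppose that $\fkm=(x_1,\dots,x_d)+\fkn$ for some elements $x_i$ and some ideal $\fkn$ with $\fkn^{r+1}\subseteq\fkm^{r+2}$. Then $\fkm=Q+\fkn$ and $r_Q\le r$.
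\item If $\fkm^{n+2}:\fkm\ne\fkm^{n+1}$, then $\fkd(Q)\ge n+1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The image of $\fkn$ in $G_1$ generates a nilpotent ideal of $G$. The quotient of $G$ by this ideal has dimension $d$ and is generated by $d$ linear forms, so it is a polynomial ring. The image of $Q$ in $G_1$ generates an ideal primary to $G_+$, so it spans the linear forms of this polynomial ring. Hence $\fkm=Q+\fkn$ by Nakayama's lemma. It follows that $\fkm^{r+1}=Q\fkm^r+\fkn^{r+1}\subseteq Q\fkm^r+\fkm^{r+2}$, and Nakayama's lemma gives $r_Q\le r$.

(2) Since $\fkm^{n+2}:\fkm\subseteq\wt{\fkm^{n+1}}$, we have $s(\fkm)\ge n+2$. Now apply Proposition \ref{formula}.
\end{proof}

\begin{lem}\label{filt}
Let $\{\calF_n\}_{n\ge0}$ be additive subgroups of $A$ such that $\calF_0=A$, $\fkm\calF_n\subseteq\calF_{n+1}$ for all $n$, and $\calF_n=\fkm^n$ for $n\gg0$. Suppose that some $x\in\fkm$ satisfies $\calF_{n+1}:x=\calF_n$ for all $n$. Then $\calF_n=\wt{\fkm^n}$ for all $n$.
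\end{lem}

\begin{proof}
For $i\gg0$ we have $\fkm^i\calF_n\subseteq\calF_{n+i}=\fkm^{n+i}$, so $\calF_n\subseteq\wt{\fkm^n}$. Conversely, if $f\fkm^i\subseteq\fkm^{n+i}$, then $x^if\in\calF_{n+i}$, and hence $f\in\calF_n$.
\end{proof}

In particular, $s(\fkm)=1$ if $\depth G>0$.

\subsection{Sally module}

In this subsection we assume that $d=2$ and that $A$ has a coefficient field $k$. The Hilbert coefficients of $\fkm$ are defined by
\[
\ell_A(A/\fkm^{n+1})=\rme_0\binom{n+2}{2}-\rme_1(n+1)+\rme_2\qquad(n\gg0).
\]
Write $Q=(a_1,a_2)$ and consider
\[
\calS=\bigoplus_{n\ge1}\fkm^{n+1}/Q^n\fkm\ \subseteq\ L=\bigoplus_{n\ge0}A/Q^n\fkm.
\]
These are graded modules over $P=k[X_1,X_2]$, where $X_i$ acts as multiplication by $a_i$. The module $\calS$ is the {\it Sally module} of Vasconcelos \cite{V}.

\begin{prop}{\rm(\cite[(1.2.1), Remark 2.4, and Proposition 2.6]{K2})}\label{sally}
The $P$-module $L$ is graded free. Its submodule $\calS$ is finitely generated, and $[\calS/P_+\calS]_n\cong\fkm^{n+1}/Q\fkm^n$ for $n\ge1$. Moreover,
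\[
\dim_k\calS_n=(\rme_1-\rme_0+1)(n+1)-\rme_2\qquad(n\gg0).
\]
\end{prop}

We also need the following graded Bourbaki sequence. The last assertion is obtained by removing a common factor from $J$.

\begin{prop}{\rm(\cite[Corollary 2.4]{K1})}\label{bourbaki}
Let $M$ be a finitely generated torsionfree graded $P$-module of rank $q>0$, generated in degree one. Then there is a graded exact sequence
\[
0\to P(-1)^{\oplus(q-1)}\to M\to J(b-1)\to0,
\]
where $b\ge0$ and $J$ is an ideal generated by forms of degree $b$. We may assume that either $J=P$ or $J$ has height two.
\end{prop}

\subsection{Perturbation}

The next lemma is a standard form of Bertini's theorem, valid in every characteristic.

\begin{lem}\label{bertini}
Let $k$ be an infinite field, and let $\fkM$ be the ideal of the origin of $\mathbb{A}^v_k$. Let $\Phi\colon\mathbb{A}^v\to\mathbb{A}^u$ be a polynomial map, and let $Z_1,\dots,Z_p$ be smooth locally closed subvarieties of $\mathbb{A}^u$. For every $e\ge1$, there is a polynomial map $\Psi$ with components in $\fkM^e$ such that each scheme $(\Phi+\Psi)^{-1}(Z_i)\setminus\{0\}$ is either empty or smooth of the same codimension as $Z_i$.
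\end{lem}

\begin{proof}
Let $W$ be the span of the monomials of degrees $e$ and $e+1$. At a geometric point where the coordinate $X_1$ is nonzero, the elements $X_1^e,X_1^eX_1,\dots,X_1^eX_v$ span all $1$-jets. By symmetry, $W$ spans the $1$-jets at every point other than the origin.

Let $c$ be the codimension of $Z_i$. Call a $1$-jet of a map to $\mathbb{A}^u$ {\it bad} if its value lies in $Z_i$ and its derivative does not map onto the normal space of $Z_i$. The bad jets have codimension $c+(v-c+1)$ if $c\le v$, and codimension $c$ if $c>v$. Hence the pairs $(x,\Psi)\in(\mathbb{A}^v\setminus\{0\})\times W^u$ for which $\Phi+\Psi$ has a bad jet at $x$ form a set of codimension greater than $v$. Its image in $W^u$ is not dense. Since $k$ is infinite, some $k$-point of $W^u$ avoids these images for all $i$.
\end{proof}

\section{Main results}\label{mr}

Fix an infinite field $k$ and an integer $d\ge2$. Set
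\begin{center}
$P=k[x_1,\dots,x_d]$,\quad $D=k[[x_1,\dots,x_d]]$,\quad and\quad $\fkq=(x_1,\dots,x_d)D$,
\end{center}
with the convention that $\fkq^i=D$ for $i\le0$.

Let $\ell,c\ge1$, and let $F$ be the graded free $P$-module with basis $e_1,\dots,e_\ell$ in degree zero. Put $e_0=e_{\ell+1}=0$. Let $K\subseteq F$ be generated by
\[
x_1^ce_{i+1}-x_2^ce_i\quad(0\le i\le\ell),\qquad x_h^ce_i\quad(3\le h\le d,\ 1\le i\le\ell).
\]
No monomial occurs in two of these elements. So they form a basis of $K_c$, and $\dim_kK_c=(d-1)\ell+1$. Set $C=F/K$.

\begin{lem}\label{band}
The module $C$ has finite length, and its top nonzero degree is
\[
t=c(\ell-1)+d(c-1).
\]
\end{lem}

\begin{proof}
Suppose first that $c=1$. In $C$ we have
\[
x_1^ie_i=x_2^{i-1}x_1e_1=0\quad\text{and}\quad x_2^{\ell-i+1}e_i=x_1^{\ell-i}x_2e_\ell=0.
\]
Since $x_3,\dots,x_d$ annihilate $C$, this gives $C_\ell=0$. Consider the linear form on $F_{\ell-1}$ that sends each $x_1^{i-1}x_2^{\ell-i}e_i$ to $1$ and all other monomials to $0$. It vanishes on $K_{\ell-1}$, so $C_{\ell-1}\ne0$.

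The general case is obtained by base change along $x_h\mapsto x_h^c$. The formula follows because $P$ is free over $k[x_1^c,\dots,x_d^c]$ on a monomial basis of top degree $d(c-1)$.
\end{proof}

Let $\Lambda$ be a standard graded Artinian $k$-algebra and let $j\ge1$. Suppose that the socle of $\Lambda$ contains subspaces
\[
U\subseteq\Lambda_j\quad\text{and}\quad V\subseteq\Lambda_{j+c+1},\qquad\dim_kU=\ell,\quad\dim_kV=(d-1)\ell+1.
\]
Identify $F$ with $P\otimes_kU$, and choose a $k$-isomorphism $\varphi\colon V\to K_c$. We define
\[
A=(D\otimes_k\Lambda)\big/\big(v-\varphi(v)\mid v\in V\big).\eqno{(*)}
\]
The Ratliff-Rush closures of the powers of the maximal ideal of this ring can be computed exactly.

\begin{prop}\label{key}
The ring $(A,\fkm)$ in $(*)$ is a Cohen-Macaulay local ring of dimension $d$ and embedding dimension $d+\dim_k\Lambda_1$. Let $r$ be the top degree of $\Lambda$, and let $t$ be as in Lemma \ref{band}. Then the following hold.
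\begin{enumerate}[{\rm(1)}]
\item $\wt{\fkm^n}/\fkm^n\cong C_{n-j-1}$ for all $n\ge0$. Hence $s(\fkm)=j+t+2$.
\item $r_Q=r$ and $\fkd(Q)=\max\{r,\ j+t+1\}$ for every minimal reduction $Q$ of $\fkm$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a graded subspace $W$ with $\Lambda=W\oplus U\oplus V$. The elements $v-\varphi(v)$ are annihilated by $\Lambda_+$, so the ideal they generate is their $D$-span. Therefore
\[
A=(D\otimes_kW)\oplus(D\otimes_kU)
\]
is a finite free $D$-module, and $A$ is Cohen-Macaulay of dimension $d$. Let $\fkn=\Lambda_+A$. Then $\fkm=\fkq A+\fkn$ and $\fkn^{r+1}=0$.

We have $\fkm^n=\sum_i\fkq^{n-i}\Lambda_i$, and $V$ is identified with $K_c$ in $A$. Furthermore,
\[
\fkq^{n-j}U+\fkq^{n-j-c-1}K_c=\fkq^{n-j}U\oplus K_{n-j-1}.
\]
Indeed, for $n-j>c$ this holds because $K$ is generated in degree $c$, and for $n-j\le c$ both sides equal $\fkq^{n-j}U$. Thus
\begin{equation}\label{powers}
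\fkm^n=\Big(\bigoplus_i\fkq^{n-i}W_i\Big)\oplus\fkq^{n-j}U\oplus K_{n-j-1}.
\end{equation}

(1) Set
\begin{equation}\label{closure}
\calF_n=\Big(\bigoplus_i\fkq^{n-i}W_i\Big)\oplus\fkq^{n-j-1}U=\fkm^n+\fkq^{n-j-1}U.
\end{equation}
By (\ref{powers}), $\calF_n/\fkm^n\cong C_{n-j-1}$, which vanishes for $n\gg0$. The first expression for $\calF_n$ shows that $\calF_{n+1}:x_1=\calF_n$. The second shows that $\fkm\calF_n\subseteq\calF_{n+1}$, because $\fkn U=0$. Hence $\calF_n=\wt{\fkm^n}$ by Lemma \ref{filt}.

(2) Lemma \ref{test}(1) gives $r_Q\le r$. For the opposite inequality, consider the graded surjection $\pi\colon P\otimes_k\Lambda\to G$. Let $g=g_W+g_U+g_V$ be an element of degree $n$ in its kernel, decomposed according to $\Lambda=W\oplus U\oplus V$. Extend $\varphi$ $P$-linearly. Then $g_W+g_U+\varphi(g_V)\in\fkm^{n+1}$, where $g_U\in F_{n-j}$ and $\varphi(g_V)\in F_{n-j-1}$. By (\ref{powers}), we get
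\[
g_W=0,\qquad g_U\in K_{n-j},\qquad\varphi(g_V)=0.
\]
Since $K_0=0$ and $\varphi$ is injective on $V$, it follows that
\[
\ker\pi\subseteq P_+\otimes_k(U\oplus V).
\]
In particular $G_1=P_1\oplus\Lambda_1$, which gives the embedding dimension.

Since $\fkm=Q+\fkn$, the image of $Q$ in $G_1$ has a basis $x_1-\lambda_1,\dots,x_d-\lambda_d$ with $\lambda_h\in\Lambda_1$. The substitution $x_h\mapsto\lambda_h$ defines a surjection $P\otimes_k\Lambda\to\Lambda$. It kills $\ker\pi$, because $U$ and $V$ lie in the socle. So we obtain a surjection
\[
\fkm^r/(Q\fkm^{r-1}+\fkm^{r+1})\to\Lambda_r\ne0,
\]
and hence $r_Q\ge r$. The value of $\fkd(Q)$ follows from (1) and Proposition \ref{formula}.
\end{proof}

We can now determine which pairs occur.

\begin{thm}\label{main}
For integers $d\ge2$ and $r,n\ge0$, the following conditions are equivalent.
\begin{enumerate}[{\rm(1)}]
\item There are a $d$-dimensional Cohen-Macaulay local ring with infinite residue field and a minimal reduction $Q$ of its maximal ideal such that $r_Q=r$ and $\fkd(Q)=n$.
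\item There is a $d$-dimensional Gorenstein local ring with residue field $k$ such that $r_Q=r$ and $\fkd(Q)=n$ for every minimal reduction $Q$ of its maximal ideal.
\item Either $n=r$ or $3\le r<n$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (2) implies (1).

(1) $\Rightarrow$ (3) Proposition \ref{formula} gives $n\ge r$. If $r\le2$, then $G$ is Cohen-Macaulay by \cite[Theorem 2.1]{S}. Hence $s(\fkm)=1$ and $n=r$.

(3) $\Rightarrow$ (2) If $n=r$, take the hypersurface $D[w]/(w^{r+1})$. Suppose that $3\le r<n$. Set $\ell=n-1$, $u=(d-1)\ell+1$, and $j=c=1$. Let $\Lambda$ be the quotient of $k[y_1,\dots,y_\ell,z_1,\dots,z_u,w]$ by the products of two distinct variables and by the elements $y_i^2$, $z_a^4$, and $w^r$. Take
\[
U=\langle y_1,\dots,y_\ell\rangle\quad\text{and}\quad V=\langle z_1^3,\dots,z_u^3\rangle,
\]
and let $A$ be the ring $(*)$. By Proposition \ref{key}, $s(\fkm)=n+1$.

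The ring $A$ has the $D$-basis $1,y_i,z_a,z_a^2,w,\dots,w^{r-1}$, and $z_a^3=\sum_ip_{ai}y_i$ with $p_{ai}\in P_1$. Its canonical module is $\omega=\Hom_D(A,D)$. So the trivial extension $A'=A\ltimes\omega$ is a Gorenstein local ring of dimension $d$ (\cite[Theorem 3.3.6]{BH}). Its maximal ideal $\fkm'$ satisfies $\fkm'^{\,i}=\fkm^i\oplus\fkm^{i-1}\omega$ for $i\ge1$.

We first compute $s(\fkm')$. The variables act on the dual basis of $\omega$ by
\begin{gather*}
y_i\,y_i^*=1^*,\qquad z_a\,y_i^*=p_{ai}(z_a^2)^*,\qquad z_a\,(z_a^2)^*=z_a^*,\qquad z_a\,z_a^*=1^*,\\
w\,(w^h)^*=(w^{h-1})^*\quad(1\le h\le r-1),
\end{gather*}
and all other products are zero. Give weight $1$ to $y_i^*$ and $(z_a^2)^*$, weight $2$ to $z_a^*$, and weight $r-h$ to $(w^h)^*$. In particular, $1^*$ has weight $r$. Put
\[
E_i=\bigoplus_\xi\fkq^{\,i-\mathrm{weight}(\xi)}\,\xi,
\]
where $\xi$ runs over the dual basis. Since $r\ge3$, the formulas above give $\fkm E_i\subseteq E_{i+1}$. They also show that each $\xi$ of weight $i$ lies in $\fkm^{i-1}\omega$. As $E_1=\omega$, we get $E_i=\fkm^{i-1}\omega$ for all $i\ge1$.

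Clearly $E_{i+1}:_\omega x_1=E_i$. For $h\gg0$ we have $x_1^h\,\wt{\fkm^i}\,\omega\subseteq\fkm^{i+h}\omega=E_{i+h+1}$, and so $\wt{\fkm^i}\,\omega\subseteq E_{i+1}$. Therefore Lemma \ref{filt} applies to the subgroups $\wt{\fkm^i}\oplus E_i$ of $A'$, and shows that they are the Ratliff-Rush closures of the powers of $\fkm'$. Thus $s(\fkm')=s(\fkm)=n+1$.

It remains to prove that $r_Q=r$ for every minimal reduction $Q$ of $\fkm'$. Set $\fkn=\Lambda_+A$ and $\fkn'=\fkn\oplus\omega$. The ideal $\fkn'$ is nilpotent, so $\fkm'=Q+\fkn'$ by Lemma \ref{test}(1). We have $\fkn^{r+1}=0$. Moreover, $\fkn^r=0$ if $r>3$, while $\fkn^r\subseteq\fkq U$ if $r=3$. Since $\fkn'1^*=0$ and $1^*\in\fkm'^{\,r}$, we obtain
\[
\fkn'^{\,r+1}=\fkn^r\omega\subseteq\fkq1^*\subseteq\fkm'1^*=Q1^*\subseteq Q\fkm'^{\,r}.
\]
Hence $r_Q\le r$. On the other hand, $A'1^*=D1^*$, and $A'/D1^*$ is $D$-free. The generators of $Q$ therefore form a regular sequence on $A'/D1^*$, so $Q\cap A'1^*=Q1^*$. In particular $1^*\notin Q$. Thus $\fkm'^{\,r}\not\subseteq Q$, and $r_Q=r$. Proposition \ref{formula} now gives $\fkd(Q)=n$.
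\end{proof}

In dimension two, the failure of the conjecture is controlled by the Hilbert coefficients. As in \cite[Proposition 3.2]{K1}, we read off the twist in a Bourbaki sequence from the Hilbert polynomial.

\begin{thm}\label{bound}
Let $(A,\fkm)$ be a two-dimensional Cohen-Macaulay local ring that contains a field and has infinite residue field. Let $v$ be its embedding dimension, and let $Q$ be a minimal reduction of $\fkm$ with $r=r_Q\ge3$. Set
\[
b=(r-2)(\rme_1-2\rme_0+v)+\rme_1-\rme_0+1-\rme_2.
\]
Then $b\ge0$ and
\[
\fkd(Q)\le r+\max\{0,\ b-2\}.
\]
In particular, $\fkd(Q)=r_Q$ if $b\le2$.
\end{thm}

\begin{proof}
We may pass to the completion, so that $A$ has a coefficient field. Since $\fkm^2\cap Q=Q\fkm$, the natural map from $\calS_1=\fkm^2/Q\fkm$ to $[L/P_+L]_1=A/Q$ is injective. Hence a basis of $\calS_1$ extends to a homogeneous basis of the free module $L$. Because $\dim_k\calS_1=\rme_0+1-v$, we get a graded decomposition
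\[
\calS\cong P(-1)^{\oplus(\rme_0+1-v)}\oplus\calS'.
\]
By Proposition \ref{sally}, $\calS'$ is nonzero, torsionfree, and generated in degrees at most $r-1$. Its Hilbert polynomial is
\[
qn+\rme_1-\rme_0+1-\rme_2,\qquad\text{where }q=\rme_1-2\rme_0+v.
\]
Thus the shifted truncation $M=\calS'_{\ge r-1}(r-2)$ has rank $q>0$, is generated in degree one, and has Hilbert polynomial $qn+b$.

Apply Proposition \ref{bourbaki} to $M$. Comparing Hilbert polynomials, we see that the integer $b$ there is the one in our statement. So $b\ge0$, and we have an injection
\[
\rmH^1_{P_+}(M)\hookrightarrow\rmH^1_{P_+}(J)(b-1)\cong(P/J)(b-1).
\]
If $J\ne P$, then $J$ contains a regular sequence of two forms of degree $b$, so $P/J$ vanishes in degrees at least $2b-1$. In either case, $\rmH^1_{P_+}(M)_n=0$ for $n\ge b$.

The module $\rmH^1_{P_+}(\calS)=\rmH^1_{P_+}(\calS')$ is a quotient of $\rmH^1_{P_+}(M)(2-r)$, so it vanishes in degrees at least $b+r-2$. Since $L$ is free and $[L/\calS]_n=A/\fkm^{n+1}$, we have
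\[
\wt{\fkm^{n+1}}/\fkm^{n+1}\subseteq\rmH^0_{P_+}(L/\calS)_n\cong\rmH^1_{P_+}(\calS)_n.
\]
Therefore $s(\fkm)\le b+r-1$, and Proposition \ref{formula} completes the proof.
\end{proof}

For $r=3$, the bound is attained for every positive value of $b$.

\begin{ex}\label{sharp}
Let $d=2$ and $\ell\ge1$. Let $A$ be the quotient of the power series ring over $k$ in $x_1,x_2,y_1,\dots,y_\ell,z_0,\dots,z_\ell$ by the elements
\[
y_iy_h,\qquad y_iz_h,\qquad z_iz_h\ \ (i\ne h),\qquad z_i^3-x_1y_{i+1}+x_2y_i\ \ (0\le i\le\ell),
\]
where $y_0=y_{\ell+1}=0$. Then $b=\ell$, $r_Q=3$, and $\fkd(Q)=3+\max\{0,\ell-2\}$ for every minimal reduction $Q$.
\end{ex}

\begin{proof}
This is the ring $(*)$ with $j=c=1$, so Proposition \ref{key} gives $r_Q$ and $\fkd(Q)$. By (\ref{closure}), the Ratliff-Rush filtration has Hilbert series
\[
\frac{1+(\ell+1)T+(2\ell+1)T^2}{(1-T)^2}.
\]
Hence $(\rme_0,\rme_1,\rme_2)=(3\ell+3,\,5\ell+3,\,2\ell+1)$. As $v=2\ell+3$, we get $b=\ell$.
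\end{proof}

The case $\ell=1$ is Wang's example. The rings constructed so far are not reduced, and their embedding dimensions are large. To remove both defects, we prepare two lemmas. The ideal in the first one is a variant of Caviglia's example \cite{C}.

\begin{lem}\label{cav}
Let $2\le M\le N$ and $c\ge1$. Then the ring
\[
R=k[x_1,x_2,w,z]/(w^M,\ z^N,\ x_1^cw-x_2^cz)
\]
has a nonzero homogeneous socle element of degree at least $N+cM-2$.
\end{lem}

\begin{proof}
Grade $R$ also by the degree in $w$ and $z$, and consider the piece of degree $N$. As a $k[x_1,x_2]$-module, it has the generators $e_i=w^iz^{N-i}$ for $1\le i\le M-1$. Its relations are
\[
w^iz^{N-1-i}(x_1^cw-x_2^cz)=x_1^ce_{i+1}-x_2^ce_i\qquad(0\le i\le M-1),
\]
where $e_0=e_M=0$. So this piece is the module $C$ with $d=2$ and $\ell=M-1$. By Lemma \ref{band}, the ideal $(w,z)^NR$ has finite length and is nonzero in degree $N+cM-2$. Any nonzero element of top degree in this ideal lies in the socle.
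\end{proof}

\begin{lem}\label{ci}
Let $B$ be a standard graded $k$-algebra, let $a\ge2$, and let $g_i\in B_{N-2i}$ for $0\le i<a$. Let $\fkM$ be the ideal generated by $B_1$ and $y$ in
\[
A_0=B[y]\Big/\Big(y^a,\ \sum_{i=0}^{a-1}g_iy^i\Big).
\]
If $B/(g_0,\dots,g_{a-1})$ has a nonzero socle element of degree $t$, then $\fkM^{t+a+1}:\fkM\ne\fkM^{t+a}$.
\end{lem}

\begin{proof}
Grade $A_0$ by $\deg y=2$. The component of degree $e$ of $\fkM^n$ is the sum of the spaces $B_{e-2i}\,y^i$ with $e-i\ge n$. Let $H=\sum_{i\le a-2}By^i\subseteq A_0$. Then $\fkM^n$ and $H$ have the same component in degree $n+a-2$, for every $n$. Taking the coefficient of $y^{a-1}$ gives an isomorphism
\[
A_0/H\cong B/(g_0,\dots,g_{a-1}).
\]
Let $p\in B_t$ represent the socle element, and put $f=py^{a-1}$, which has degree $t+2a-2$. Since $f\notin H$, we have $f\notin\fkM^{t+a}$. Since $B_1f\subseteq H$, we have $B_1f\subseteq\fkM^{t+a+1}$. Finally, $yf=0$.
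\end{proof}

\begin{thm}\label{isolated}
Let $N\ge2d$. In each of the following cases, there is a $d$-dimensional normal Cohen-Macaulay local domain $A$, essentially of finite type over $k$ and with an isolated singularity, that has the stated properties. The inequalities hold for every minimal reduction $Q$ of the maximal ideal.
\begin{enumerate}[{\rm(1)}]
\item $d=2$, the embedding dimension of $A$ is four, and
\[
r_Q\le4N+1,\qquad\fkd(Q)\ge2N^2+4N-1.
\]
\item $d=2$, $A$ is a complete intersection of embedding dimension five, and
\[
r_Q\le3N-2,\qquad\fkd(Q)\ge N^2-2N.
\]
\item $d\ge3$, $A$ is a complete intersection of embedding dimension $d+2$, and
\[
r_Q\le dN-1,\qquad\fkd(Q)\ge N^2-6N+8+d.
\]
\end{enumerate}
\end{thm}

\begin{proof}
In each case, we first construct a quotient $A_0$ of a polynomial ring such that $A_0$ is finite and free over $P$. Let $\fkM$ be the ideal generated by all the variables, and let $\fkn$ be the ideal generated by the variables other than $x_1,\dots,x_d$. We will check that
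\begin{equation}\label{finite}
\fkn^{r+1}\subseteq\fkM^{r+2}\quad\text{and}\quad\fkM^{n+2}:\fkM\ne\fkM^{n+1},
\end{equation}
where $r$ is the asserted upper bound for $r_Q$, and $n+1$ is at least the asserted lower bound for $\fkd(Q)$.

(1) Let $\ell=N$, $j=c=2N$, and $r=j+c+1$. Consider the monomials
\[
y^{2\ell-i}z^i\quad(0\le i<\ell)\qquad\text{and}\qquad y^iz^{r-i}\quad(0\le i\le\ell).
\]
None of them divides another. Let $\Lambda$ be the quotient of $k[y,z]$ by all monomials that divide none of them. The two lists span subspaces $U\subseteq\Lambda_j$ and $V\subseteq\Lambda_r$ of the socle. Let $A_0$ be defined as in $(*)$, with $P$ in place of $D$. Here $\fkn^{r+1}=0$ and $t=2N^2+2N-2$. By Proposition \ref{key}(1), in the completion we have $\wt{\fkm^{j+t+1}}\ne\fkm^{j+t+1}$ and $\fkm\,\wt{\fkm^{j+t+1}}\subseteq\fkm^{j+t+2}$. So (\ref{finite}) holds with $n+1=j+t+1=2N^2+4N-1$.

The ring $A_0$ is graded by $\deg y=\deg z=c$ and $\deg x_h=c+1$. By the Hilbert-Burch theorem, its defining ideal is generated by the maximal minors of a $p\times(p+1)$ matrix $\Phi$ over $k[x_1,x_2,y,z]$.

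(2) Apply Lemma \ref{ci} with $B=k[x_1,x_2,w,z]/(w^N)$, $a=2$, and
\[
g_0=z^N,\qquad g_1=x_1^{N-3}w-x_2^{N-3}z.
\]
By Lemma \ref{cav}, we may take $t\ge N^2-2N-2$, and we set $n+1=t+2$. Since $z^N\in yA_0$, we have $(y,z)^{2N}=0$. Hence $\fkn^{3N-1}=0$.

(3) Apply Lemma \ref{ci} with $B=P[z]$, $a=d$, and
\begin{gather*}
g_0=z^N,\qquad g_1=x_3^{N-2},\qquad g_2=x_1^{N-5}x_3-x_2^{N-5}z,\\
g_i=x_{i+1}^{N-2i}\quad(3\le i<d).
\end{gather*}
Then $B/(g_0,\dots,g_{d-1})$ is the tensor product of an Artinian algebra with the ring in Lemma \ref{cav}, for $M=N-2$ and $c=N-5$. So we may take $t\ge N^2-6N+8$, and we set $n+1=t+d$. Since $z^N\in yA_0$, we have $\fkn^{dN}=0$.

In cases (2) and (3), let $\Phi$ be the list of defining equations of $A_0$. There are three of them in case (2) and two in case (3), and all have order at least two.

We now perturb $\Phi$. Take $e\ge\max\{r,n\}+2$ and apply Lemma \ref{bertini}. In cases (2) and (3), the subvariety is the origin of the target. In case (1), the subvarieties are the loci of matrices of each fixed rank less than $p$. The locus of rank $p-1$ has codimension two. The others have codimension at least six, so their preimages in $\mathbb{A}^4\setminus\{0\}$ are empty.

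Let $(A,\fkm)$ be the local ring at the origin of the scheme defined by the maximal minors of $\Phi+\Psi$ in case (1), and by its components in the other cases. Every component of this scheme has dimension at least $d$, and the scheme is smooth of dimension $d$ away from the origin. Hence $A$ has dimension $d$ and an isolated singularity. It is Cohen-Macaulay by the Hilbert-Burch theorem in case (1), and a complete intersection in the other cases. By Serre's criterion, $A$ is a normal domain.

Finally, $A/\fkm^e\cong A_0/\fkM^e$. So $A$ has the asserted embedding dimension and still satisfies (\ref{finite}). Lemma \ref{test} now gives both inequalities.
\end{proof}

\begin{rem}
The conjecture holds for hypersurfaces, so the embedding dimensions in (1) and (3) are the least possible. We do not know whether it holds for two-dimensional complete intersections of embedding dimension four.
\end{rem}

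Here is the small counterexample promised in the introduction.

\begin{ex}
Let
\[
A=k[[x_1,x_2,y,z]]/(y^3,\ y^2z,\ z^6-x_1^3y^2,\ yz^5-x_2^3y^2).
\]
This is the ring $(*)$ with $\ell=1$, $c=3$, $U=\langle y^2\rangle$, and $V=\langle z^6,yz^5\rangle$. By Proposition \ref{key}, $r_Q=6$ and $\fkd(Q)=7$ for every minimal reduction $Q$. Concretely, $f=x_1^2x_2^2y^2$ does not lie in $\fkm^7=Q\fkm^6$, whereas
\[
x_1f=x_2^2z^6,\qquad x_2f=x_1^2yz^5,\qquad yf=zf=0
\]
all lie in $\fkm^8=Q\fkm^7$. Thus $Q\fkm^6$ is not weakly $\fkm$-full.
\end{ex}

\end{document}
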